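\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\git}{/\!\!/}
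\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Donaldson-Thomas invariants of Calabi-Yau 4-folds under Mukai flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Leung asked whether the Donaldson-Thomas invariants of a Calabi-Yau 4-fold are preserved by Mukai flops. We prove that they are. For rank one sheaves with arbitrary Chern character, and so for the counting of surfaces, curves and points, the Kawamata-Namikawa equivalence identifies the two virtual classes in the rational homology of the stack of complexes. The same holds in every higher rank, for coprime rank and degree and for polarizations near the wall between the two ample cones. We also construct a Mukai flop of 4-folds with holonomy $SU(4)$ which no deformation realizes, so the theorem is not a consequence of deformation invariance.
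\end{abstract}

\maketitle
\tableofcontents

\textbf{Notations and conventions}. We work over $\C$. Homology and Chow groups have rational coefficients. $X$ is a smooth connected projective 4-fold with trivial canonical bundle. $P\subset X$ is a plane with normal bundle $\Omega_P$, or more generally a disjoint union $\bigsqcup P_a$ of such planes whose lines $\ell$ are numerically equivalent. Let $p:\wt X\to X$ be the blow-up of $P$, with exceptional divisor $D$, and let $q:\wt X\to X^+$ contract the other ruling of $D$ onto $P^+$. This is the \emph{Mukai flop}. We assume $X^+$ is projective, and write $P\times P^+$ for $\bigsqcup P_a\times P_a^+$.

Some positive combination of an ample divisor on $X$ and the transform of an ample divisor on $X^+$ is big, trivial on $\ell$, and positive on all curves not in $P$. The base point free theorem then gives morphisms
\[X\xrightarrow{\ f\ }Y\xleftarrow{\ f^+\ }X^+\]
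to a normal projective variety, which contract the planes to points $y_a$ and are isomorphisms over $U=Y\setminus\{y_a\}$. We fix an ample divisor $H$ on $Y$. Slope stability refers to $H$ unless another class is named.

\section{Introduction}
In this paper we study how the sheaf counting theory of a Calabi-Yau 4-fold ($DT_4$ theory) changes under a Mukai flop. The theory was proposed by Donaldson and Thomas \cite{DT}. Its virtual classes were constructed by Cao-Leung \cite{CL} in special cases, and by Borisov-Joyce \cite{BJ} and Oh-Thomas \cite{OT} in general. The last two constructions agree rationally \cite{OT2}, and we use that of Oh-Thomas.

In \cite[\S 6.2]{CL}, Cao and Leung asked whether $X$ and $X^+$ have the same $DT_4$ invariants for every Chern character $(1,*,*,*,*)$. They also expected a version for other Chern characters with suitable polarizations, and suggested that derived equivalence and wall-crossing should give the answer. We answer the question affirmatively along these lines, and extend the answer to higher rank.

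\medskip\noindent\textbf{The main theorem}.
Fix $c=(r,c_1,*,*,*)\in H^{even}(X)$ with
\begin{equation}\label{coprime} r>0,\qquad \gcd(r,\,c_1\cdot H^3)=1.\end{equation}
Let $\cM_c(X)$ be the moduli space of slope stable torsion-free sheaves with Chern character $c$. If $r=1$, then \eqref{coprime} is automatic and $\cM_c(X)$ is the Gieseker moduli space for every polarization. In general it is the Gieseker moduli space for $H+\epsilon L$, where $L$ is ample on $X$ and $0<\epsilon\ll1$ (Proposition \ref{polarization}).

Let $\fD$ be the algebraic stack of objects $E\in D^b(X)$ with $\ch(E)=c$ and no negative self-extensions \cite{Li}. By \eqref{coprime}, some integral combination $u$ of $\cO_x$ and $(1-\cO(-H))^3$ satisfies $\chi(E\otimes u)=1$. We represent $u$ by a complex supported in $U$, and take $u=\cO_x$ if $r=1$. A \emph{normalization} of $E$ is a trivialization of $\det R\Gamma(E\otimes u)$. Normalized objects form a $\C^*$-torsor $\fP\to\fD$ with a universal complex $\cE$, and $\cM_c(X)$ is open in $\fP$. For Hilbert schemes, $\cE$ is the universal ideal sheaf.

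By \emph{orientation data} we mean an orientation on $\fD$ of the self-dual complex
\[\TT=R\pi_*R\mathcal Hom(\cE,\cE)[1],\]
where $\pi$ is the projection along $X$. It exists, for example, if $H^3(X,\mathbb Z)=0$ \cite{CGJ,JU}. Remark \ref{nonorientable} treats the case where none exists.

Put $\Gamma=\wt X\cup(P\times P^+)\subset X\times X^+$. The kernel $\cO_\Gamma$ defines an equivalence $\Phi:D^b(X)\to D^b(X^+)$ \cite{Ka,Na}. The cycle $[\Gamma]$ defines an isomorphism of graded rings $\phi:H^*(X)\to H^*(X^+)$ \cite{HZ,LLW}. Then $\Phi$ identifies $\fP$ with the corresponding stack $\fP^+$ for $(X^+,\phi c)$, and carries orientation data to orientation data.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
For every $c$ satisfying \eqref{coprime} and every orientation data,
\[\Phi_*[\cM_c(X)]^{vir}=[\cM_{\phi c}(X^+)]^{vir}\quad\text{in }H_*(\fP^+).\]
\end{theorem}

\begin{corollary}\label{descendents}
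Let $\tau_k(\gamma)=\pi_*(\ch_k(\cE)\cup\gamma)$ for $\gamma\in H^*(X)$. Then
\[\int_{[\cM_c(X)]^{vir}}\prod_i\tau_{k_i}(\gamma_i)=\int_{[\cM_{\phi c}(X^+)]^{vir}}\prod_i\tau_{k_i}(\phi\gamma_i).\]
\end{corollary}

Since $\phi$ is a ring isomorphism, the same holds for the insertions of \cite{CL}, which are K\"unneth components of polynomials in the Chern classes of $\cE$. The case $r=1$ is the question of Cao and Leung.

\medskip\noindent\textbf{Deformations}.
The two moduli spaces need not be isomorphic, and exactly one of them may be empty (\S\ref{empty}). If $X$ is hyper-K\"ahler, then $X$ and $X^+$ are deformation equivalent \cite{Hu}, and invariance follows from that. This argument is not available in general.

\begin{theorem}[Theorem \ref{example}]\label{intro example}
There is a Mukai flop of projective 4-folds with holonomy $SU(4)$ such that $P$ survives in every small deformation of $X$. No deformation from $X$ to $X^+$ has parallel transport $\phi$.
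\end{theorem}

\noindent\textbf{The method}.
Tilting bundles give projective moduli spaces of complexes $\cM^k_c(X)$, one for each window $\{k,k+1,k+2\}\subset\mathbb Z$. We prove three facts about them.
\begin{enumerate}
\item $\Phi$ identifies $\cM^0_c(X)$ with $\cM^{-2}_{\phi c}(X^+)$.
\item $\cM^k_c(X)=\cM_c(X)$ for $k\gg0$. The difficulty is that the objects of $\cM_c^k(X)$ are not a priori bounded as $k$ varies. We overcome it with Gotzmann's persistence theorem.
\item The class $[\cM^k_c(X)]^{vir}$ does not depend on $k$. Consecutive windows are separated by two walls. On each wall the destabilizing objects are sums of shifted line bundles $S$ on the planes, and $\Ext^2(S,S)\cong\C$ forces the wall term to vanish.
\end{enumerate}
We prove nothing about other flops, about Chern characters violating \eqref{coprime}, or about the torsion in the integral Borisov-Joyce class.

\medskip\noindent\textbf{Comparisons with earlier work}.
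Flop formulas for Calabi-Yau 3-folds were proved by Toda \cite{To} and Calabrese \cite{Ca}. Cao-Toda \cite{CT} studied curve counting on 4-folds for contractions with one-dimensional fibres. Lee-Lin-Wang \cite{LLW} proved that Mukai flops preserve Gromov-Witten theory, and Karpov-Thimm \cite{KT} showed that Gromov-Witten theory determines the primary stable pair invariants of a Calabi-Yau 4-fold. These results concern curves, and do not reach the counting of surfaces \cite{BKP} or of higher rank sheaves on 4-folds. An aside in the arXiv version of \cite{LLW} states that Mukai flops of Calabi-Yau manifolds come from global deformations. Theorem \ref{intro example} shows that this can fail.

Crossing walls one simple object at a time follows Nagao-Nakajima \cite{NN}. The mutations of tilting bundles on $T^*\PP^n$ were studied by Hara \cite{Ha}. The use of flags and master spaces is due to Mochizuki \cite{Mo} and Thaddeus \cite{Th}. The use of affine bundles to restore self-duality is due to Kuhn-Liu-Thimm \cite{KLT} and, for 4-folds, to Bojko-Kuhn-Liu-Thimm \cite{BKLT}, who prove a general $DT_4$ wall-crossing formula. That formula is set up for classes with even Euler form, while $\chi(S,S)=3$. As we only need a vanishing, we give a direct proof. Its last step is a vanishing theorem of Kiem-Park \cite{KP}.

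\medskip\noindent\textbf{Content of the paper}.
Section 2 introduces the spaces $\cM_c^k(X)$, and Section 3 shows that they stabilize. Section 4 describes the moduli stacks on the walls. Section 5 compares virtual classes and proves Theorem \ref{intro main}. Section 6 contains the examples. Two general lemmas are proved in the appendix.

\section{Tilting bundles and moduli spaces of complexes}

\subsection{Tilting bundles}
Let $\hX$ be the base change of $X$ to $\bigsqcup\operatorname{Spec}\widehat\cO_{Y,y_a}$. The conormal bundle of $P$ is $T_P$. Symmetric powers of the Euler sequence give $H^i(P,\operatorname{Sym}^nT_P\otimes\cO(j))=0$ for $i>0$ and $j\geq-2$. By the theorem on formal functions and Grothendieck's existence theorem, line bundles on $P$ extend uniquely to $\hX$, and
\begin{equation}\label{vanishing}H^i(\hX,\cO(j))=0\quad\text{for } i>0,\ j\geq-2.\end{equation}
The sections of $\cO_P(1)$ also extend. They define a morphism $\rho:\hX\to\PP^2$ which is an isomorphism on each plane.

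The line bundle $\cO(1)$ need not extend to $X$, but we have the following substitute.

\begin{lemma}
There is a vector bundle $\cL$ on $X$ with $\cL|_{\hX}\cong\cO(1)^{\oplus w}$ for some $w>0$.
\end{lemma}
\begin{proof}
By Artin approximation, the \'etale sheaf $R^1f_*\mathbb G_m$ is a sum of copies of $\mathbb Z$ at the points $y_a$. The section $(1,\dots,1)$ has an obstruction $\alpha\in H^2(Y,\mathbb G_m)$ to coming from $\operatorname{Pic}(X)$. An ample line bundle has the same positive degree on all the planes, so $\alpha$ is torsion. By Gabber's theorem \cite{dJ}, every torsion class on a projective scheme admits a nonzero twisted vector bundle. The local bundles $\cO(1)$ form a line bundle twisted by $f^*\alpha$. Tensor it with the pullback of an $\alpha^{-1}$-twisted vector bundle.
\end{proof}

We write $\cL^j$ for the tensor powers of $\cL$, or of $\cL^\vee$ if $j<0$. On $\hX$ put
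\[K_0=\cO(-2),\qquad K_1=\rho^*\Omega_{\PP^2}(1),\qquad K_2=\cO(1).\]
The Koszul complex splits into exact sequences
\begin{equation}\label{koszul}
0\to K_0\to\cO(-1)^{\oplus3}\to K_1\to0,\qquad 0\to K_1\to\cO^{\oplus3}\to K_2\to0.
\end{equation}

\begin{lemma}\label{tilting}
For $i=0,1,2$, the bundle $\cO\oplus\cO(-1)\oplus K_i$ is a tilting generator on $\hX$.
\end{lemma}
\begin{proof}
By \eqref{koszul} and its twists, each of these bundles generates all powers of the ample bundle $\cO(1)$. For $i=0,2$ the higher Ext groups vanish by \eqref{vanishing}. For $i=1$, \eqref{vanishing} and \eqref{koszul} give the vanishing in both directions between $K_1$ and $\cO\oplus\cO(-1)$. They also give $\Ext^n(K_1,K_1)=H^{n+1}(K_1(-1))$ for $n>0$. This is zero, because $K_1(-1)$ is a quotient of $\cO(-2)^{\oplus3}$ and the fibres of $f$ have dimension at most two.
\end{proof}

Choose a surjection $\cO(-nH)^{\oplus m}\to\cL$ which stays surjective under $f_*$, and call its kernel $\cK$. The second surjection in \eqref{koszul} is surjective on sections, so Schanuel's lemma gives
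\[\cK|_{\hX}\oplus\cO^{\oplus3w}\cong K_1^{\oplus w}\oplus\cO^{\oplus m}.\]
Thus $\cK$ serves as a global version of $K_1$.

Let $\cT$ be a vector bundle on $X$ which is a tilting generator on $\hX$, and let $\Lambda=f_*\mathcal End(\cT)$. Then $Rf_*R\mathcal Hom(\cT,-)$ is an equivalence from $D^b(X)$ to the bounded derived category of coherent right $\Lambda$-modules \cite[\S3.3]{VdB}. We call the objects corresponding to modules the \emph{heart of $\cT$}, and identify them with these modules. They have no cohomology sheaves in positive degrees. Families of objects in the heart correspond to flat families of modules.

\subsection{The Kawamata-Namikawa equivalence}
We need two properties of $\Phi$. The first is contained in \cite{Ka,Na}. The second uses the local model considered in \cite{LLW}.

\begin{proposition}\label{Phi}${}$
\begin{enumerate}
\item $\Phi$ is an equivalence, linear over $Y$ and the identity over $U$. On the completions, $\Phi(\cO(-j))=\cO(j)$ for $j=0,1,2$.
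\item For every family $\cE$ of complexes over a projective base, $\ch(\Phi\cE)=(1\otimes\phi)\ch(\cE)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The components of $\Gamma$ meet in $D$, so there are exact sequences
\[0\to\cO_{P\times P^+}(-1,-1)\to\cO_\Gamma\to\cO_{\wt X}\to0,\qquad
0\to\cO_{\wt X}(-D)\to\cO_\Gamma\to\cO_{P\times P^+}\to0.\]
We have $p^*\cO(-1)=q^*\cO(1)\otimes\cO(D)$ and $Rq_*\cO=Rq_*\cO(D)=\cO$. The first sequence now computes $\Phi(\cO)$, and the second computes $\Phi(\cO(-1))$ and $\Phi(\cO(-2))$. So $\Phi$ takes a tilting generator to a tilting generator. It is bijective on their endomorphisms, since these are determined off the planes. Hence it is an equivalence.

(2) By Riemann-Roch it suffices to show that $\ch(\cO_\Gamma)\td(X)-[\Gamma]$ vanishes in $H^*(X\times X^+)$. Multiply by $\td(X^+)$ and use the first sequence. The result is the pushforward of
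\[\big(\td(\wt X)-q^*\td(X^+)\big)\cap[\wt X]+\big(\ch(\cO(-1,-1))\td(P\times P^+)-\td(X^+)\big)\cap[P\times P^+].\]
By the blow-up formula, the first term comes from a class on $D$ depending only on $P^+$ and its normal bundle. So the whole expression comes from a class $\kappa\in H_*(\PP^2\times\PP^2)$, one copy for each plane, which does not depend on $X$.

We compute $\kappa$ in a model. Let
\[X_t=\{([x],[M:z])\in\PP^2\times\PP(\operatorname{Mat}_3\oplus\C)\ :\ \operatorname{im}M\subset\C x,\ \operatorname{tr}M=tz\},\]
and define $X_t^+$ using the transpose of $M$. These are smooth families, and $X_0^+$ is the Mukai flop of $X_0$ along $\{M=0\}$. Write $M=s\,x\otimes y$. The equation $s\langle x,y\rangle=tz$ defines a flat family $\Gamma_t$ of hypersurfaces in a $\PP^1$-bundle over $\PP^2\times\PP^2$. Here $\Gamma_0=\Gamma$, and for $t\neq0$ the fibre $\Gamma_t$ is the graph of an isomorphism $X_t\cong X_t^+$. The desired identity holds for a graph, hence for $t=0$. As $P\times P^+$ is a retract of $X_0\times X_0^+$, we get $\kappa=0$.
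\end{proof}

An equivalence commutes with Serre duality. We scale the holomorphic 4-form of $X^+$ so that $\Phi$ preserves the pairing on $\TT$.

\subsection{The moduli spaces of a window}
\begin{definition}
An object $E\in D^b(X)$ is \emph{admissible} if $\ch(E)=c$ and $E|_U$ is a slope stable torsion-free sheaf. For $k\in\mathbb Z$, let $\cM_c^k(X)\subset\fP$ consist of the admissible $E$ such that $Rf_*(E\otimes\cL^j)$ is a torsion-free sheaf for $j=k,k+1,k+2$.
\end{definition}

Thus $\cM_c^k(X)$ is the open substack of stable torsion-free modules in the heart of $\cL^{-k}\oplus\cL^{-k-1}\oplus\cL^{-k-2}$. By Proposition \ref{Phi},
\begin{equation}\label{match}\Phi:\cM^0_c(X)\xrightarrow{\ \sim\ }\cM^{-2}_{\phi c}(X^+).\end{equation}
These spaces are projective schemes, by the next lemma.

\begin{lemma}\label{simpson}
Let $\Lambda=f_*\mathcal End(\cT)$ for any nonzero vector bundle $\cT$. Consider the torsion-free $\Lambda$-modules with a fixed Hilbert polynomial which correspond on $U$ to slope stable sheaves of rank $r$ and degree $c_1\cdot H^3$. Such modules, with a normalization, form a projective scheme.
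\end{lemma}
\begin{proof}
Semistable $\Lambda$-modules have a quasi-projective coarse moduli space \cite[Theorem 4.7]{Si}. It is proper by Langton's argument \cite[Theorem 2.B.1]{HL}, which applies because $\Lambda$ is coherent. By \eqref{coprime}, all semistable modules are slope stable. The normalization only involves the restriction to $U$, and it removes the scalar automorphisms.
\end{proof}

\section{The limit of large windows}

\subsection{Boundedness away from the planes}
Let $E$ be admissible. Let $B$ be the reflexive sheaf on $Y$ extending $(E|_U)^{\vee\vee}$. Let $A\subset B$ be the largest subsheaf which agrees with $E|_U$ outside finitely many points. For a torsion-free sheaf $G$ on $Y$, write $\wt G$ for the pushforward of $G|_U$ along $U\hookrightarrow X$. It is coherent, as $P$ has codimension two.

\begin{lemma}\label{bounded}
As $E$ runs over all admissible objects:
\begin{enumerate}
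\item the sheaves $\wt B$ form a bounded family;
\item there is a fixed $j_0\geq0$ such that $R^if_*(\wt A\otimes\cL^j)=0$ for $i>0$ and $j\geq j_0$;
\item the polynomial $w^{-j}\chi(\wt A\otimes\cL^j)$ in $j\geq0$ has its nonconstant coefficients in a finite set, and its constant term is bounded above.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following facts on a polarized projective scheme.
\begin{itemize}
\item[(a)] Slope semistable pure sheaves satisfying Serre's condition $S_2$ are bounded, if the first two coefficients of the Hilbert polynomial are fixed and the third is bounded below \cite[Theorem 4.4]{La}.
\item[(b)] Pure $d$-dimensional quotients of a bounded family of $d$-dimensional sheaves are bounded, if their slope is bounded above \cite[Lemma 1.7.9]{HL}.
\item[(c)] A pure sheaf of multiplicity at most $e$ is killed by $I_\Sigma^e$, where $\Sigma$ is its reduced support, and these supports are bounded.
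\end{itemize}
Note also that $\wt G$ is the preimage in $(f^*G)^{\vee\vee}$ of the part of $\operatorname{coker}(f^*G\to(f^*G)^{\vee\vee})$ supported on $P$. This construction commutes with base change over a dense open subset of any reduced base. So $G\mapsto\wt G$ preserves boundedness.

The Hilbert polynomial of $A$ differs from $\chi(E(tH))$ by a constant, and $\dim B/A\leq2$. So the sheaves $B$ are bounded by (a), which gives (1).

Let $A'/A$ be the largest subsheaf of $B/A$ of dimension at most one. Then $B/A'$ and $A'/A$ are zero or pure, of dimensions two and one. The Hilbert polynomial of $B/A$ has finitely many possibilities up to constants. Hence $B/A'$ has bounded multiplicity and its slope is bounded above. By (c) and (b), the sheaves $A'$ are bounded. Then $A'/A$ has bounded multiplicity. By (c) we get a bounded family of sheaves $A''=I_\Sigma^eA'$ with
\[A''\subset A\subset A',\qquad\dim A'/A''\leq1.\]

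The support of $\wt{A'}/\wt{A''}$ is the closure of its intersection with $U$, so it is finite over $Y$. Hence $\wt A/\wt{A''}$ and its twists have no higher direct images. Now (2) follows from Serre vanishing for the bounded family $\wt{A''}$.

Finally, $\wt{A'}/\wt A$ is a quotient of a bounded family of sheaves of dimension at most one. Its curve class takes finitely many values, and a fixed ample twist of it has no $H^1$. So its Euler characteristic is bounded below, which gives (3).
\end{proof}

\subsection{Stabilization}
\begin{theorem}\label{stabilize}
$\cM_c^k(X)=\cM_c(X)$ for $k\gg0$.
\end{theorem}
\begin{proof}
If $E\in\cM_c(X)$, then $E^{\vee\vee}=\wt B$ is bounded, and $\wt B/E$ has finitely many possible Hilbert polynomials on $X$. So $\cM_c(X)$ is bounded, and Serre vanishing gives $\cM_c(X)\subset\cM_c^k(X)$ for $k\gg0$.

Conversely, let $E\in\cM_c^k(X)$ with $k\geq j_1:=j_0+2$. For $j=k,k+1,k+2$, the sheaf $Rf_*(E\otimes\cL^j)$ is torsion-free, so it embeds in $f_*(\wt A\otimes\cL^j)$. This gives an exact sequence in the heart
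\[0\to E\to\wt A\to Q\oplus Q'\to0,\]
where $Q$ is a complex supported on $P$ and $Q'$ is a zero-dimensional sheaf on $U$. We have
\[\chi(Q(j))=w^{-j}\chi(\wt A\otimes\cL^j)-w^{-j}\chi(E\otimes\cL^j)-\operatorname{length}Q'.\]
By Lemma \ref{bounded}(3), the nonconstant coefficients of this polynomial lie in a finite set and its constant term is bounded above. Both bounds are independent of $E$ and $k$.

By the Koszul complex and Lemma \ref{bounded}(2), multiplication by the three coordinates of $\PP^2$ maps $H^0(\hX,\wt A(j))^{\oplus3}$ onto $H^0(\hX,\wt A(j+1))$ for $j\geq j_1$. Therefore finitely many sections of $\wt A(j_1)$ give a morphism
\[\cO_{\PP^2}^{\oplus N}\to\rho_*Q(j_1)\]
which is surjective on $H^0$ after twisting by $k-j_1$, $k-j_1+1$ and $k-j_1+2$.

By Lemma \ref{gotzmann}, $\rho_*Q$ is a sheaf once $k$ exceeds a bound independent of $E$. As $\rho$ is finite on every thickening of $P$, the complex $Q$ is a sheaf. So $E$ has no cohomology in negative degrees. It has none in positive degrees either, so it is a subsheaf of $\wt A$. Hence $E\in\cM_c(X)$.
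\end{proof}

\subsection{Polarizations near the wall}
\begin{proposition}\label{polarization}
Let $L$ be ample on $X$ and $\omega_\epsilon=H+\epsilon L$. For $0<\epsilon\ll1$, every sheaf of class $c$ which is slope semistable for $\omega_\epsilon$ is slope stable, and these sheaves are exactly the points of $\cM_c(X)$.
\end{proposition}
\begin{proof}
For $F\subset E$ with $0<\rk F<r$, put $\xi_F=r\,c_1(F)-\rk(F)\,c_1$. By \eqref{coprime}, $\xi_F\cdot H^3\neq0$.

Suppose $E$ is semistable for some real $\epsilon\in(0,1]$ and $\xi_F\cdot\omega_\epsilon^3=0$. Bogomolov's inequality, valid for real ample classes \cite{GT}, bounds $-\xi_F^2\cdot\omega_\epsilon^2$ above in terms of $c$ and $L$. This quadratic form is positive definite on $(\omega_\epsilon^3)^\perp$ for all $\epsilon\in[0,1]$. At $\epsilon=0$ this holds because $f$ is semismall \cite{dCM}. By compactness only finitely many $\xi_F$ occur. So there is an interval $(0,\epsilon_0)$ containing no such $\epsilon$.

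Now fix a torsion-free $E$ of class $c$. For a fixed $n\gg0$ all the classes $nL-c_1(F)$ are effective. Effective divisors of bounded $H$-degree are bounded, since $f$ is small. So $\max_F\xi_F\cdot\omega_\epsilon^3$ is a maximum of finitely many polynomials on $[0,1]$. It does not vanish on $[0,\epsilon_0)$, so its sign there is constant.
\end{proof}

\section{Moduli stacks on the walls}

\subsection{Two walls between consecutive windows}
Fix $k$. Put $\cT'=\cL^{-k}\oplus\cL^{-k-1}$ and
\[\cK_0=\cL^{-k-2},\qquad\cK_1=\cK\otimes\cL^{-k},\qquad\cK_2=\cL^{-k+1},\qquad S_a=\cO_{P_a}(-k-2).\]
By Lemma \ref{tilting}, $\cT_i=\cT'\oplus\cK_i$ is a tilting generator on $\hX$. Write
\[N(E)=Rf_*R\mathcal Hom(\cT',E),\qquad F_i(E)=Rf_*R\mathcal Hom(\cK_i,E).\]
Let $\cM^{(i)}\subset\fP$ consist of the admissible $E$ for which $N(E)$ and $F_i(E)$ are torsion-free sheaves. It is projective by Lemma \ref{simpson}, and
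\[\cM^{(0)}=\cM_c^k(X),\qquad\cM^{(2)}=\cM_c^{k-1}(X).\]

For the rest of this section fix $i\in\{0,1\}$. We work in the heart of $\cT_i$, with algebra $\Lambda$. Let $\fM\subset\fP$ be the open substack of admissible objects of this heart for which $N(E)$ is torsion-free. Call an object of the heart \emph{negligible} if $N(E)=0$.

The local-to-global spectral sequence has $E_2^{m,n}=H^m(P_a,\Omega_{P_a}^n)$, so
\begin{equation}\label{ext}\Ext^1(S_a,S_a)=0,\qquad\Ext^2(S_a,S_a)=\C h_a.\end{equation}
The Serre pairing on $\Ext^2$ is nondegenerate, and we choose $h_a$ of square one.

\begin{proposition}\label{chambers}
The negligible objects are the direct sums of the $S_a[i]$. Moreover,
\begin{align*}
\cM^{(i)}&=\{E\in\fM:\ E\text{ has no nonzero negligible subobject}\},\\
\cM^{(i+1)}&=\{E\in\fM:\ E\text{ has no nonzero negligible quotient}\}.
\end{align*}
\end{proposition}
\begin{proof}
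All claims can be checked on $\hX$, where we may twist so that $k=0$ and replace $\cK_i$ by $K_i$.

A negligible module is supported at the points $y_a$, so it has finite length. The simple modules at $y_a$ correspond to the three summands of $\cO\oplus\cO(-1)\oplus K_i$, and only the last is negligible. We have $N(S_a)=0$, and \eqref{koszul} gives $R\Hom(K_i,S_a[i])=\C$. So this simple module is $S_a[i]$. It has no self-extensions by \eqref{ext}.

The torsion submodule of $E\in\fM$ is its largest negligible subobject. This gives the first equality.

For the second, \eqref{koszul} gives a triangle
\[F_{i+1}(E)\to N'\xrightarrow{\ v\ }F_i(E),\]
where $N'$ is a sum of summands of $N(E)$. Let $E$ be admissible with $N(E)$ a torsion-free sheaf. We claim that $F_{i+1}(E)$ is a torsion-free sheaf if and only if $F_i(E)$ is a sheaf and $v$ is surjective. The `if' direction is clear. Conversely, $H^{-1}(F_i(E))$ is a torsion subsheaf of $F_{i+1}(E)$, so it vanishes, and the claim follows.

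If $E\in\fM$ has a nonzero negligible quotient, then $v$ is not surjective. If it has none, then $E$ is generated by $N(E)$, so it is a quotient of a sum of copies of $\cT'$. For $\cT'$ the map $v$ is surjective, because $\Ext^1(K_{i+1},\cT')=0$. Hence it is surjective for $E$.
\end{proof}

\subsection{A quotient presentation}
\begin{proposition}\label{presentation}
The stack $\fM$ is of finite type and has a projective good moduli space $\overline M$. For $n\gg0$, the spaces $V(E)=H^0(Y,F_i(E)(nH))$ form a vector bundle on $\fM$, of rank $\nu$ say. Its frame bundle is a scheme $R$, affine over $\overline M$, and $\fM=[R/GL_\nu]$.
\end{proposition}
\begin{proof}
Let $\cN$ be the projective scheme of Lemma \ref{simpson} for $\Lambda'=f_*\mathcal End(\cT')$. Then $E\mapsto N(E)$ is a morphism $\fM\to\cN$.

Each $N\in\cN$ has a smallest and a largest extension to a torsion-free $\Lambda$-module. The smallest, $N^{min}$, is the induced module modulo torsion. The largest, $N^{max}$, is the coinduced module. These are bounded, and $N^{max}/N^{min}$ has finite length. For $E\in\fM$, the module $E/\text{torsion}$ lies between them, so it is bounded. Then the torsion has bounded length, and $\fM$ is of finite type.

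We use \cite[Theorem A]{AHH}. It states that a finite type $\C$-stack with affine diagonal has a separated good moduli space if it is $\Theta$-reductive and S-complete. This space is proper if the stack also satisfies the existence part of the valuative criterion.

The stack $\mathrm{Coh}(Y)$ is $\Theta$-reductive and S-complete \cite[\S7]{AHH}. The morphism $(N,F_i):\fM\to\cN\times\mathrm{Coh}(Y)$ is affine, since a module structure on $N\oplus F_i$ is a point of an affine scheme of homomorphisms satisfying closed conditions. So $\fM$ has both properties.

Next, let $E_K\in\fM$ be defined over the fraction field $K$ of a discrete valuation ring. Extend $N(E_K)$ to a family $N$ in $\cN$. Choose a coherent $\Lambda$-lattice $E'\subset E_K$, and multiply it by a power of the uniformizer so that $N(E')\subset N$. Then $E'+N\Lambda$ is a flat extension of $E_K$ in $\fM$. So $\overline M$ exists and is proper.

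Every $E\in\fM$ degenerates to $N(E)^{min}\oplus\bigoplus S_a[i]^{\oplus m_a}$, where $\sum m_a$ is determined by $N(E)$. So $\overline M\to\cN$ is quasi-finite, hence finite, and $\overline M$ is projective.

Choose $n$ so that all $F_i(E)(nH)$ are globally generated and have no higher cohomology. An automorphism of a normalized $E$ is the identity on $N(E)$, so it is determined by its action on $V(E)$. Thus $R$ is an algebraic space. It is cohomologically affine over $\overline M$, hence affine over $\overline M$ by Serre's criterion.
\end{proof}

\subsection{Reduction to $\C^*$-walls}
Let $\fF\to\fM$ be the bundle of complete flags $V_1\subset\dots\subset V_\nu=V(E)$. A negligible subobject or quotient $E'$ of $E$ gives a subspace or quotient $V(E')$ of $V(E)$. Its \emph{type} is the set $I\subset\{1,\dots,\nu\}$ of indices at which the induced flag jumps.

Choose rational numbers $\theta_1>\dots>\theta_\nu$ such that the averages
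\[t_I=\frac1{|I|}\sum_{j\in I}\theta_j,\qquad I\neq\emptyset,\]
are distinct. Let $\fF_t\subset\fF$ be the GIT semistable locus, relative to $\overline M$, for the linearization $\bigotimes_j(V_j/V_{j-1})^{t-\theta_j}$. Its good quotient is projective.

We apply the Hilbert-Mumford criterion. A one-parameter subgroup with a limit in $R$ is a descending filtration $E^{\geq n}$ whose graded pieces of nonzero weight are negligible. For a negligible subobject or quotient of type $I$ put $\theta=|I|(t_I-t)$. Semistability means that
\[\sum_{n>0}\theta(E^{\geq n})-\sum_{n\leq0}\theta(E/E^{\geq n})\leq0\]
for every such filtration. Hence a flagged object lies in $\fF_t$ if and only if
\begin{equation}\label{HM}
t_I\leq t\ \text{ for its negligible subobjects},\qquad t_I\geq t\ \text{ for its negligible quotients}.
\end{equation}
By Proposition \ref{chambers}, $\fF_t$ is the flag bundle over $\cM^{(i)}$ for $t\ll0$, and over $\cM^{(i+1)}$ for $t\gg0$.

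For a $\C^*$-scheme $Z$, let $Z^\pm$ be the set of points $z$ for which $\lim_{s\to0}s^{\pm1}\cdot z$ does not exist.

\begin{proposition}\label{simple walls}${}$
\begin{enumerate}
\item If $t$ is none of the $t_I$, then $\fF_t$ is a projective scheme.
\item We have $\fF_{t_I}=[Z/\C^*]$, where $Z$ is affine over the projective scheme $Z\git\C^*$ and the action is free off the fixed locus. The two quotients $Z^\pm/\C^*$ are the spaces $\fF_t$ on the two sides of $t_I$.
\end{enumerate}
\end{proposition}
\begin{proof}
An automorphism of a point of $\fF_t$ has the form $1+\varphi$, where $\varphi$ vanishes on $N(E)$ and preserves the flag. Let $\varphi\neq0$ be any endomorphism with these two properties. Its image is negligible, of type $I'$ as a subobject and $I''$ as a quotient. Since $\varphi(V_j)\subset V_j\cap\varphi(V)$, we have
\[|I''\cap[1,j]|\leq|I'\cap[1,j]|\quad\text{for all }j,\]
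and so $t_{I''}\leq t_{I'}$. By \eqref{HM}, $t_{I'}\leq t\leq t_{I''}$. Thus $t=t_{I'}$ and $I'=I''$. This proves (1).

If $t=t_I$, it follows that $\varphi(V_j)=V_j\cap\varphi(V)$ for all $j$. So $\varphi$ is nonzero on $V_j/V_{j-1}$ for each $j\in I$. Fix such a $j$. Then every stabilizer is trivial or $\C^*$, and acts faithfully on $V_j/V_{j-1}$. Let $Z$ be the frame bundle of this line bundle. As before, $Z$ is affine over the good quotient of $\fF_{t_I}$.

A limit in $Z$ corresponds to a nontrivial filtration of Hilbert-Mumford weight zero. In one direction this is a negligible subobject of type $I$, and in the other it is a negligible quotient of type $I$. By \eqref{HM}, these are exactly the points which become unstable on the two sides of $t_I$.
\end{proof}

\section{Virtual cycles and wall-crossing}
Fix orientation data. We assume $\chi(c,c)$ is even, since otherwise all the virtual classes are zero. For an oriented orthogonal bundle $T$ with an isotropic section $\tau$, let $\sqrt e(T,\tau)$ denote the square root Euler class localized to the zeros of $\tau$ \cite{OT,KP}. It commutes with flat pullback and changes sign with the orientation.

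\subsection{Virtual cycles of smooth schemes over $\fM$}
The construction of this subsection follows \cite{KLT,BKLT}.

By Jouanolou's trick, $\overline M$ carries an affine bundle with affine total space. Let $\fJ\to\fM$ be its pullback. Then $\fJ$ is the quotient of an affine scheme by $GL_\nu$. So on $\fJ$ we can represent $\TT$ by vector bundles $B^{-1}\to\dots\to B^3$, and Serre duality by a symmetric chain map. The cone of this map is exact. Hence
\[T^1=\operatorname{coker}\big(B^0\oplus(B^3)^\vee\to B^1\oplus(B^2)^\vee\big)\]
is an orthogonal bundle, and $\TT$ is represented by the self-dual complex
\[T^\bullet=\big[(B^3)^\vee\to(B^2)^\vee\to T^1\to B^2\to B^3\big].\]
The orientation of $\TT$ orients $T^1$.

Let $J$ be an affine $\C^*$-scheme with a smooth morphism $[J/\C^*]\to\fJ$. The induced map $g:J\to\fD$ is smooth. The obstruction theory $(T^\bullet)^\vee\to g^*\mathbb L_{\fD}$ is bijective on cohomology in degrees $\geq0$ and surjective in degree $-1$. As $J$ is affine, the map $\Omega_g[-1]\to g^*\mathbb L_{\fD}$ lifts equivariantly to $(T^\bullet)^\vee$, and the cone of the lift is an obstruction theory for $J$. Dually, $T^{-1}$ becomes a subbundle of $T^0\oplus T_g$. If $T^0_J$ denotes the quotient, then
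\begin{equation}\label{three term}T_J^0\to T^1\to(T_J^0)^\vee\end{equation}
is the virtual tangent complex of a self-dual three-term obstruction theory for $J$. Here, as in \cite{OT}, obstruction theories map to the truncated cotangent complex.

Let $C\subset T^1$ be the associated cone. Over an affine $J$-scheme, it consists of the cocycles whose class in $H^1(\TT)$ comes from the intrinsic normal cone of $J$. So $C$ does not depend on the lift and commutes with smooth base change. It is therefore defined over $\fJ$.

The stack $\fD$ is the truncation of a $(-2)$-shifted symplectic stack \cite{PTVV}. By the Darboux theorem \cite[Theorem 2.10]{BBBJ}, it has smooth charts which are zero loci of isotropic sections of orthogonal bundles, compatibly with the Serre pairing. Hence $C$ is isotropic, as in \cite[Proposition 4.3]{OT}.

Now let $Z$ be any quasi-projective $\C^*$-scheme with a smooth morphism $[Z/\C^*]\to\fM$. The action may be trivial. Define $[Z]^{vir}\in A_*^{\C^*}(Z)$ by requiring its pullback to the affine bundle $Z\times_\fM\fJ$ to be
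\[\sqrt e(T^1,\tau)\cap[C],\]
where $\tau$ is the tautological section on $C$.

\begin{lemma}\label{properties}
The classes $[Z]^{vir}$ commute with smooth equivariant pullback. If $Z$ is an open subscheme of $\fM$, then $[Z]^{vir}$ is the Oh-Thomas class.
\end{lemma}
\begin{proof}
The first claim is immediate from the definition. On an open subscheme the objects are simple, so $H^{-1}(\TT)$ and $H^3(\TT)$ are line bundles. Truncating $T^\bullet$ to degrees $0,1,2$ gives a self-dual resolution of the pulled back Oh-Thomas complex, with the same $T^1$ and $C$. The square root Gysin map does not depend on the resolution and commutes with flat pullback \cite[\S1]{Pa}.
\end{proof}

\subsection{Vanishing of the wall terms}
\begin{proposition}\label{torsion}
For $Z$ as in Proposition \ref{simple walls}(2), the class $[Z]^{vir}$ is killed by a power of the equivariant parameter.
\end{proposition}
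\begin{proof}
Pull back to $Z\times_\fM\fJ$ an affine bundle over $Z\git\C^*$ with affine total space. We obtain an affine scheme $J$, and it suffices to treat $[J]^{vir}$. This is the Oh-Thomas class of \eqref{three term}.

Let $\iota:J_0\hookrightarrow J$ be the fixed locus, with the obstruction theory given by the fixed part of \eqref{three term}. The localization formula \cite[Theorem 7.1]{OT}, \cite[Proposition A.5]{Pa} states that
\[[J]^{vir}=\iota_*\frac{[J_0]^{vir}}{\sqrt e(N^{vir})}\]
after inverting the equivariant parameter. We show that $[J_0]^{vir}=0$.

Over $J_0$ the universal object splits into weight spaces. Its moving part is negligible, since automorphisms act trivially on $N(E)$. It is nonzero at every point, since $\fF\to\fM$ is representable. By \eqref{ext} the $S_a$ are rigid, so the moving part is $\bigoplus_aS_a[i]\boxtimes W_a$ for equivariant vector bundles $W_a$. Consider the invariant class
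\[\sum_ah_a\otimes\mathrm{id}_{W_a}\in H^1(J_0,\TT).\]
Its square is $\pm\sum_a\rk W_a$, which is nowhere zero.

As $J_0$ is affine, this class is represented by a cocycle $\eta$ in the fixed part $T^1_{fix}$ of $T^1$. Being a cocycle, $\eta$ is orthogonal to the image of $T_J^0$. So pairing with $\eta$ is a surjective cosection for the perfect obstruction theory $T^0_{J,fix}\to T^1_{fix}$ of $J_0$. By \cite[Proposition 4.3]{KL}, the cycle of the cone $C_0\subset T^1_{fix}$ is supported in the kernel of any such cosection, that is, in $\eta^\perp$.

The reflection in $\eta$ therefore fixes the tautological section on every component of $[C_0]$. It also reverses the orientation of $T^1_{fix}$. Hence $[J_0]^{vir}=-[J_0]^{vir}$. This is the vanishing theorem of \cite{KP} for cosections with nonzero constant square.
\end{proof}

\begin{theorem}\label{no wall}
The class $[\cM_c^k(X)]^{vir}\in H_*(\fP)$ is independent of $k$.
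\end{theorem}
\begin{proof}
It suffices to compare $\cM^{(i)}$ and $\cM^{(i+1)}$ for $i=0,1$. Let $\xi\in H^*(\fP)$ have degree equal to the real virtual dimension. For $t$ different from all $t_I$, put
\[n(t)=\int_{[\fF_t]^{vir}}\xi\cup e(T_{\fF/\fM}).\]
By Lemma \ref{properties}, $n(t)$ equals $\nu!\int_{[\cM^{(i)}]^{vir}}\xi$ for $t\ll0$, and $\nu!\int_{[\cM^{(i+1)}]^{vir}}\xi$ for $t\gg0$.

The values of $n$ on the two sides of $t_I$ are the degrees of $\big(\xi\cup e(T_{\fF/\fM})\big)\cap[Z]^{vir}$ on $Z^\pm/\C^*$. They agree by Proposition \ref{torsion} and Lemma \ref{cut}.
\end{proof}

\subsection{Invariance under Mukai flops}
\begin{theorem}\label{main}
$\Phi_*[\cM_c(X)]^{vir}=[\cM_{\phi c}(X^+)]^{vir}$ in $H_*(\fP^+)$.
\end{theorem}
\begin{proof}
Theorems \ref{stabilize} and \ref{no wall}, applied to $X$ and to $X^+$, give
\[[\cM_c(X)]^{vir}=[\cM_c^0(X)]^{vir},\qquad[\cM_{\phi c}(X^+)]^{vir}=[\cM^{-2}_{\phi c}(X^+)]^{vir}.\]
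The isomorphism \eqref{match} preserves obstruction theories, Serre pairings and orientations. So it identifies the two right-hand sides.
\end{proof}

Corollary \ref{descendents} follows by applying Proposition \ref{Phi}(2) to the universal family.

\begin{remark}\label{nonorientable}
Orientability is not essential. Every space in the proof can be pulled back to the orientation double cover of $\fP$, which is canonically oriented. The theorem then holds for the preimages of the two moduli spaces, in the homology of this cover.
\end{remark}

\section{Examples}

\subsection{The ideal sheaf of the plane}\label{empty}
Let $X$ be simply connected, let $P$ be a single plane, and take $c=\ch(I_P)$. For $j=0,1,2$ we have $\chi(\cO_P(j))=\chi(\cO_{P^+}(-3-j))$. So Proposition \ref{Phi} gives $\phi c=1-\ch(\cO_{P^+}(-3))$.

A subscheme $\Sigma\subset X^+$ with surface class $[P^+]$ has $H$-degree zero, so it contains $P^+$. Then $\ch_3(\cO_\Sigma)-\ch_3(\cO_{P^+})$ is effective or zero, whereas the class $\phi c$ would require it to be $-3\ell^+$. Hence $\cM_{\phi c}(X^+)$ is empty, although $\cM_c(X)$ contains $I_P$.

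\subsection{A Mukai flop which no deformation realizes}
Let $C_1,C_2$ be elliptic curves. Let $Km\subset(C_1\times C_2)^{[3]}$ be the generalized Kummer 4-fold, with symplectic form $\sigma$. For each 3-torsion point $a\in C_2$, the divisors in $|3\cdot0|$ on $C_1\times\{a\}$ form a plane $P_a\subset Km$ (see \cite{HT}). These nine planes are disjoint. They are Lagrangian, so their normal bundles are their cotangent bundles. They are permuted by translations, which act trivially on $H^2(Km)$, so their lines are numerically equivalent.

\begin{lemma}
The Mukai flop $Km^+$ along the nine planes is projective.
\end{lemma}
\begin{proof}
Choose distinct line bundles $M,M'$ of degree three on $C_1$, both different from $\cO(3\cdot0)$. For every $\Sigma\in Km$ the evaluation map
\[H^0(M)\otimes\cO_{C_2}\to pr_{2*}(\cO_\Sigma\otimes M)\]
is surjective, as one checks on the fibres of $pr_2$. The same holds for $M'$. We get a morphism from $Km$ to a product of two Quot schemes of $C_2$, and each $P_a$ is a fibre of it.

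Suppose $\Sigma$ lies in none of the planes. On each fibre of $pr_2$, the sheaf $I_\Sigma$ restricts to the sum of a torsion sheaf and a line bundle of degree at least $-2$. Its twists by $M$ and $M'$ have no $H^1$ and no common base point. By base change, the kernels of the two evaluation maps together generate $I_\Sigma$. So the morphism is injective off the planes.

Thus the planes can be contracted projectively. The transform of an anti-ample divisor is relatively ample on $Km^+$ over this contraction.
\end{proof}

The involutions $\iota=(1,-1)$ and $\jmath=(-1,1)$ act on $Km$, and both send $\sigma$ to $-\sigma$. The fixed locus $F$ of $\iota$ is a smooth surface. As in \cite{CGM}, put
\[X=(\mathrm{Bl}_FKm)/\iota.\]
This is a smooth simply connected 4-fold with trivial canonical bundle and $h^{2,0}=0$, so its holonomy is $SU(4)$.

The plane $P_0$ is a component of $F$. The other eight planes are exchanged in pairs by $\iota$, and give a union $P\subset X$ of four planes. The same construction applied to $Km^+$ gives a projective 4-fold $X^+$. It is the Mukai flop of $X$ along $P$, because the blow-ups of $P_0$ and $P_0^+$ agree.

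\begin{theorem}\label{example}
The planes of $P$ extend to every small deformation of $X$. No deformation through Calabi-Yau 4-folds from $X$ to $X^+$ has parallel transport $\phi$.
\end{theorem}
\begin{proof}
We first show that $\jmath$ acts trivially on
\[H^1(T_X)\cong H^{3,1}(X)=H^{3,1}(Km)^\iota\oplus H^{2,0}(F).\]
The involution $\iota\jmath=-1$ acts trivially on $H^2(Km)$, hence on $H^{3,1}(Km)=\sigma\cdot H^{1,1}(Km)$. This settles the first summand.

The non-reduced subschemes in $F$ form a locus of dimension at most one. Indeed, a double point plus a point has one parameter and two possible tangent directions. A triple point has finitely many positions, and $\iota$ acts nontrivially on the irreducible surface of subschemes supported there. So a general point of a component of $F$ has one of the forms
\[\{(x,y),(x,-y),(-2x,0)\},\qquad\{(x_1,b_1),(x_2,b_2),(x_3,b_3)\}\ \text{ with }2b_n=0.\]
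A component of the first kind is ruled. A component of the second kind is dominated by the abelian surface $\{x_1+x_2+x_3=0\}$, on which $\jmath$ acts as $-1$. So $\jmath$ fixes every holomorphic 2-form on $F$.

It follows that $\jmath$ acts fibrewise on the Kuranishi family of $X$. It preserves each of the four planes. The normal bundle $N$ of a plane is identified with $\Omega_{\PP^2}$ by $\sigma$, so $H^0(N)=0$ and $\jmath$ acts on $H^1(N)\cong\C$ by $-1$.

An infinitesimal extension of the plane is unique, hence $\jmath$-invariant. The obstruction to extending it further is then $\jmath$-invariant, hence zero. This proves the first claim.

Kuranishi spaces of Calabi-Yau manifolds are smooth, and the locus in them where a given curve class is effective is closed analytic. The class $\ell$ is effective on a whole neighbourhood of $X$. It therefore stays effective along every path of deformations. But $\phi(\ell)=-\ell^+$ is not effective on $X^+$.
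\end{proof}

\section{Appendix}

\subsection{A persistence lemma on the plane}
\begin{lemma}\label{gotzmann}
Fix numbers $m,d,n_0$. The following holds for all $k\gg0$. Let $Q\in D^b(\PP^2)$ satisfy
\[\delta(j):=\chi(Q(j))=\tfrac m2j^2+dj+n,\qquad n\leq n_0.\]
Suppose there is a morphism $\cO^{\oplus N}\to Q$, for some $N$, such that for $j=k,k+1,k+2$ the complex $R\Gamma(Q(j))$ lies in degree zero and is a quotient of $H^0(\cO(j))^{\oplus N}$. Then $Q$ is a sheaf.
\end{lemma}
\begin{proof}
By Beilinson's theorem, such $Q$ correspond to graded quotients of $\C[x_0,x_1,x_2]^{\oplus N}$ truncated to degrees $k,k+1,k+2$. For fixed $\delta$ and $N$ they form a projective scheme with an action of $(\C^*)^N$. The locus where $Q$ is not a sheaf is closed and invariant. So we may assume $Q$ is a fixed point, that is, a sum of $N$ quotients of $\cO$.

Take $N$ disjoint planes spanning $\PP^{3N-1}$. The three spaces $H^0(Q(j))$ are then graded pieces of a quotient ring of the coordinate ring of $\PP^{3N-1}$. Let $I$ be the ideal generated by the kernel in degree $k$, and let $h$ be the Hilbert function of the quotient by $I$. Thus $h(k)=\delta(k)$ and $h(k+1)\geq\delta(k+1)$.

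Macaulay's expansion writes $\delta(k)=G(k)$ for a unique polynomial
\[G(j)=\sum_{l=1}^s\binom{j+a_l-l+1}{a_l},\qquad a_1\geq\dots\geq a_s\geq0,\quad s\leq k.\]
Macaulay's theorem states that $h(k+1)\leq G(k+1)$. Gotzmann's theorem \cite{Go,Gr} states that in case of equality, $I$ is $k$-regular and $h(j)=G(j)$ for all $j\geq k$.

It therefore suffices to prove $G=\delta$. For then $I$ defines subschemes $\Sigma_1,\dots,\Sigma_N$ of the planes, and $\bigoplus\cO_{\Sigma_l}$ corresponds to the same truncated module as $Q$.

Below, $O(1)$ depends only on $m,d,n_0$. For large $k$ we have $m\geq0$, since $\delta(k)\geq0$. Also $a_1\leq2$, since $\delta(k)=O(k^2)$. Let $\alpha$ and $\beta$ be the numbers of $a_l$ equal to $2$ and to $1$. Put $\Pi_\alpha(j)=\sum_{l=1}^\alpha\binom{j+3-l}{2}$ and write
\[\delta(j)=\Pi_m(j)+bj+n',\]
where $b$ is a fixed integer and $n'$ is bounded above. As $\Pi_{m+1}(k)>\delta(k)$, we have $\alpha\leq m$. The inequality $\delta(k+1)-\delta(k)\leq G(k+1)-G(k)$ reads
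\begin{equation}\label{growth}\beta\geq b+\sum_{l=\alpha+1}^m(k+3-l).\end{equation}

Suppose $\alpha<m$. Since $\alpha+\beta\leq k$, \eqref{growth} forces $\alpha=m-1$, $\beta=k-O(1)$ and $b\leq-2$. Then
\[G(k)\geq\Pi_{m-1}(k)+\sum_{l=m}^{m-1+\beta}(k+2-l)=\Pi_m(k)-O(1).\]
This contradicts $\delta(k)\leq\Pi_m(k)-2k+O(1)$.

So $\alpha=m$ and $\beta\geq b$. If $\beta>b$, then $G(k)\geq\Pi_m(k)+(b+1)k-O(1)>\delta(k)$, again a contradiction. Hence $\beta=b$, and $G-\delta$ is a constant. It vanishes at $k$, so $G=\delta$.
\end{proof}

\subsection{A lemma on $\C^*$-quotients}
\begin{lemma}\label{cut}
Let $Z$ be a $\C^*$-scheme of finite type, affine over a projective quotient $Z\git\C^*$, with free action off the fixed locus. Let $\lambda$ be the equivariant parameter. If $z\in H_0^{BM}([Z/\C^*])$ is killed by a power of $\lambda$, then its restrictions to $Z^+/\C^*$ and $Z^-/\C^*$ have the same degree.
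\end{lemma}
\begin{proof}
Let $\mathbb M=(Z\times\PP^1)\git\C^*$ be the master space \cite{Th}, for the diagonal action and the symmetric linearization on $\PP^1$. It is projective, and it is the union of $Z$ and two Cartier divisors $D_\pm=Z^\pm/\C^*$. A second torus $T$, with parameter $t$, acts on the factor $\PP^1$ and fixes $D_\pm$ pointwise. With a suitable choice of signs, $[D_+]-[D_-]=\lambda+t$.

The stack $[\mathbb M/T]$ is open in $[Z/\C^*]\times[\PP^1/\C^*]$. So it is smooth of relative dimension zero over $[Z/\C^*]$, and we may pull back $z$ to it. Put
\[a_j=\int_{\mathbb M}\lambda^j\cap z\in\mathbb Q[t].\]
This is homogeneous of degree $j-1$, so $a_0=0$. We have
\[a_{j+1}+t\,a_j=\int_{D_+}\lambda^j\cap z-\int_{D_-}\lambda^j\cap z.\]
For $j\geq1$ the right side vanishes for dimension reasons. So $a_j=(-t)^{j-1}a_1$ for all $j\geq1$. By assumption $a_j=0$ for large $j$, hence $a_1=0$. The case $j=0$ is now the claim.
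\end{proof}

\end{document}
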